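\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\HS{\mathbb R^{n+1}_+}
\def\H{\mathcal H}
\def\F{\mathcal F}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\Ga{\Gamma}
\def\e{\varepsilon}
\def\l{\lambda}
\def\s{\sigma}
\def\vphi{\varphi}
\def\pa{\partial}
\def\Div{\operatorname{div}}
\def\diam{\operatorname{diam}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Small stable droplets in a container: caps, coatings and films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the stable equilibria of small volume of the Gauss capillarity energy in a smooth container, in every dimension and for every contact angle, with no a priori bound on perimeter, diameter or wetted area. Such a droplet is a single cap or ball up to an error of optimal order, or it coats whole components of the wall, or it collapses onto a minimal film attached to the zero set of the adhesion coefficient. We also remove the non-degeneracy and smoothness assumptions from the theorem of Delgadino and Weser on local minimizers, the assumption on the perimeters from their compactness theorem, and hydrophilicity from both.

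\noindent\textbf{MSC 2020:} 49Q20, 53C42, 76B45.

\noindent\textbf{Keywords:} capillary hypersurface, stability, local minimizer, Alexandrov's theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Stability and Alexandrov's theorem}
Let $\Om\subset\R^{n+1}$ be a bounded smooth domain whose boundary has mean curvature $H=n$. The function $\vphi=1-x\cdot\nu$ has zero mean on $\pa\Om$, and
\[
\int_{\pa\Om}|\nabla\vphi|^2-|A|^2\vphi^2=-\int_{\pa\Om}|A-I|^2,
\]
where $A$ is the second fundamental form. Hence $\Om$ is a ball if it is stable under volume preserving variations. This argument is due to Barbosa and do Carmo \cite{BdC}; see \cite{AS} for its capillary form.

Alexandrov's theorem, and Wente's version of it in a half-space \cite{We}, do not need stability. Their perturbative versions, however, allow chains of tangent balls, and they start from a bound on perimeter or diameter. We show that inside a container stability produces these bounds by itself, apart from two explicit degenerations.

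\subsection{Droplets in a container}
Let $n\ge2$ and let $K\subset\R^{n+1}$ be a bounded connected open set, with outer normal $N$ and boundary mean curvature $H_K$. A set $\Om\subset K$ has free surface $M=\overline{K\cap\pa^*\Om}$, wetted region $\Si=\pa K\cap\pa^*\Om$ and Gauss energy
\[
\F(\Om)=P(\Om;K)+\int_\Si\s+\int_\Om g,\qquad \s:\pa K\to(-1,1).
\]
We write $\Ga$ for the contact line. The model equilibria are the caps
\[
\B_\tau=B_1(\tau e_{n+1})\cap\HS,\qquad \HS=\{x_{n+1}>0\},\quad |\tau|<1 .
\]
We call $\Om$ a \emph{$\delta$-cap of radius $r$} if $\Om=r\Phi(\B_{\s(z)})$ for some $z\in\Si$, where $\Phi$ is an embedding of the closed cap within distance $\delta$ of a rigid motion in $C^{1,\alpha}$, and $r\Phi$ maps the flat face onto $\overline\Si$. Replacing the cap by $B_1$ defines \emph{$\delta$-balls}. The exponent $\alpha\in(0,1)$ depends only on the data $(K,\s,g)$.

Maggi and Mihaila \cite{MM} showed that global minimizers of small volume $m$ are close to caps. Delgadino and Weser \cite{DW} studied \emph{volume constrained local minimizers (VCLM) with diameter $\e_0$}. These sets minimize $\F$ among all $F\subset K$ with $|F|=m$ and $\diam(F\triangle\Om)<\e_0m^{1/(n+1)}$. By \cite[Theorem 1.3]{DW}, smooth connected VCLMs converge to a cap after rescaling, provided that $\s<0$ and
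\begin{equation}\label{nondeg}
P(\Om;K)\le Cm^{\frac n{n+1}},\qquad \diam\Om\le Cm^{\frac1{n+1}},\qquad \H^n(\Si)\ge C^{-1}m^{\frac n{n+1}} .
\end{equation}

Our main result assumes none of these conditions, and no minimality at any definite scale. It concerns \emph{stable droplets}: critical sets with a small singular set and non-negative second variation (see Section~\ref{sec:hyp}). Every volume constrained $L^1$-local minimizer is a stable droplet, however small the neighborhood in which it minimizes.

\begin{theorem}\label{thm:stable}
Let $K,\s,g$ be smooth, and let $\Om_j$ be stable droplets with volumes $m_j\to0$ and Lagrange multipliers $\l_j$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] \emph{(Cap or ball.)} $\l_j\to+\infty$, and $r_j=n/\l_j$ is comparable to $m_j^{1/(n+1)}$. The set $\Om_j$ is a $Cr_j$-cap of radius $r_j$ if $\Ga_j\neq\emptyset$, and a $Cr_j$-ball of radius $r_j$ otherwise. Here $C=C(K,\s,g)$.
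\item[(ii)] \emph{(Coating.)} $\l_j\to\l\in\R$ and $\Ga_j=\emptyset$. The wetted region is a fixed non-empty union $\Si$ of components of $\pa K$, on which $g-H_K\equiv\l$, and $M_j\to\Si$ as varifolds with multiplicity one.
\item[(iii)] \emph{(Film.)} $\l_j\to\l\in\R$, and $\H^{n-1}\llcorner\Ga_j/\H^n(M_j)$ converges to a non-zero measure $\beta$ supported in $\{\s=0\}$. The varifolds $M_j/\H^n(M_j)$ converge to the sum of a multiple of a possibly empty set $\Si$ as in \emph{(ii)} and of a non-zero varifold $V'$ in $\overline K$ with
\[
\delta V'(X)=\int X\cdot N\,d\beta\qquad\text{for all }X\in C^1(\R^{n+1};\R^{n+1}).
\]
\end{itemize}
\end{theorem}

On hydrophilic or hydrophobic walls this gives a complete answer.

\begin{corollary}\label{cor}
Let the data be smooth and let $\s$ have no zeros. There are $m_0,C>0$ such that, for every $m<m_0$:
\begin{itemize}
\item[(a)] every stable droplet of volume $m$ with $\Ga\ne\emptyset$ is a $Cm^{1/(n+1)}$-cap;
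\item[(b)] if $\s$ is a Morse function, there is exactly one such droplet near each local minimum of $\s$, and there are no others.
\end{itemize}
\end{corollary}

\begin{remark}
No alternative can be dropped. Let $g=0$. If $K=B_1$, the shells $B_1\setminus\overline{B_{1-t}}$ are stable, which gives (ii). If a portion of $K$ is a vertical cylinder on which $\s=0$, every finite union of thin horizontal slices is stable. This gives (iii), even with unbounded area. The rate is optimal: if $K$ is uniformly convex, then $N$ oscillates by at least $cr$ on the wetted region of a $\delta$-cap of radius $r$, so $\delta\ge cr$. We do not study the regularity of $V'$.
\end{remark}

A VCLM is not a priori stable, since it is tested only by variations of small diameter. We therefore treat this class separately, with the regularity of the data used in \cite{DW}.

\begin{theorem}\label{thm:vclm}
Let $\pa K$ be $C^2$, let $\s:\pa K\to(-1,1)$ be Lipschitz, and let $g\in C^0(\overline K)$. For every $\e_0>0$ there are $m_0,C>0$ with the following property. Let $\Om$ be a set of finite perimeter and volume $m<m_0$ which is a VCLM with diameter $\e_0$ and is critical with multiplier $\l$. Then $\l>0$, and $\Om$ is a finite union of $Cr$-caps and $Cr$-balls with disjoint closures and common radius $r=n/\l\le Cm^{1/(n+1)}$. In particular, if $\Om$ is connected and touches $\pa K$, it is a single $Cr$-cap.
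\end{theorem}

Criticality says that the local multipliers of a VCLM agree, which is automatic when $M$ is connected. It is also used in the proof in \cite{DW}, and it cannot be omitted: on a flat wall, a cap containing a round air bubble is a smooth connected VCLM for small $\e_0$.

\subsection{Compactness}
Theorem~\ref{thm:vclm} rests on the following form of the compactness theorem \cite[Theorem 1.6]{DW}.

\begin{theorem}\label{thm:comp}
Let $K_j=\{x_{n+1}>h_j(x')\}$, with $h_j\in C^2$ and $\|h_j\|_{C^1}\to0$. Let $\Om_j\subset K_j$ be uniformly bounded open sets such that $M_j$ is a $C^2$ hypersurface with boundary $\Ga_j=M_j\cap\pa K_j$. Suppose that, for some $\tau\in(-1,1)$,
\[
\|H-n\|_{L^n(M_j)}\to0,\qquad \|\nu\cdot N-\tau\|_{C^0(\Ga_j)}\to0 .
\]
Then a subsequence converges in $L^1$ to a finite disjoint union $G$ of unit balls contained in $\HS$ and horizontal translates of $\B_\tau$. Moreover $\H^n(M_j)$, $\H^n(\Si_j)$ and $\H^{n-1}(\Ga_j)$ converge to the corresponding quantities for $G$.
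\end{theorem}

In \cite{DW} one needs $\tau<0$, uniform convergence of $H$, and convergence of the perimeters or a varifold substitute for it. For a flat wall and an exactly constant angle, Jia and Zhang \cite{JZ} proved a quantitative bubbling theorem for every $\tau$. Our proof of Theorem~\ref{thm:comp} adapts their method, which goes back to \cite{MR,JN}. For rigidity among non-smooth sets in a half-space, see \cite{DNR}.

The main new points of the paper are the a priori bounds of Proposition~\ref{prop:apriori} and the analysis of collapsing droplets in Section~\ref{sec:films}. The weight $w$ used below, and the iteration in Proposition~\ref{prop:dg}, are closely related to the work of Wang and Zhang \cite{WZ}, which builds on \cite{Be,SS}. That work concerns stable capillary minimal hypersurfaces in a half-space under an area bound. Eichmair and Koerber \cite{EK} classify stable minimal capillary surfaces in $\R^3$ in a different limit, where the angle degenerates.

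\subsection{Organization of the paper}
Section~\ref{sec:hyp} fixes the notation, and Section~\ref{sec:sv} derives the estimates that follow from stability. Section~\ref{sec:comp} proves Theorem~\ref{thm:comp} and turns convergence to a cap into a rate. Theorem~\ref{thm:vclm} is proved in Section~\ref{sec:min}, and Theorem~\ref{thm:stable} and its corollary in Section~\ref{sec:main}.

\section{Hypotheses and Notation}\label{sec:hyp}

Constants $C,c>0$ depend only on the data unless stated otherwise. We write $\nu$ for the outer normal of $\Om$, $D$ for the ambient derivative, and $\nabla,\Delta,\Div_M$ for the operators on $M$. The tangential part of $Y$ is $Y^\top$, and $A=\nabla\nu$, $H=\operatorname{tr}A$, $a=\H^n(M)$.

A set $\Om\subset K$ of finite perimeter with $0<|\Om|<|K|$ is \emph{critical with multiplier $\l$} if
\begin{equation}\label{crit}
\int_{K\cap\pa^*\Om}\big(\Div_MX+(g-\l)X\cdot\nu\big)+\int_\Si\Div_{\pa K}(\s X)=0
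\end{equation}
for every $C^1$ field $X$ tangent to $\pa K$. We use the open representative of $\Om$ with $K\cap\pa\Om=K\cap M$. For smooth data, a \emph{stable droplet} is a critical set with the following properties.

\smallskip\noindent\textbf{(h1):} There is a closed set $S\subset M$ with $\H^{n-2}(S)=0$ such that $M\setminus S$ is a smooth hypersurface with possibly empty boundary $\Ga=(M\setminus S)\cap\pa K$.

\smallskip\noindent\textbf{(h2):} $\sup_{x,r}r^{-n}\H^n(M\cap B_r(x))<\infty$. No uniform bound is assumed.

\smallskip\noindent\textbf{(h3):} $H+g=\l$ on $M\setminus S$, and $\nu\cdot N=\s$ on $\Ga$. Thus, with $s=\sqrt{1-\s^2}$, the outer conormals of $\Ga$ in $M$ and in $\Si$ are
\[
\mu=(N-\s\nu)/s,\qquad \bar\nu=(\nu-\s N)/s .
\]

\noindent\textbf{(h4):} For every Lipschitz $\vphi$ with compact support in $M\setminus S$ and $\int_M\vphi=0$,
\[
Q(\vphi):=\int_M|\nabla\vphi|^2-(|A|^2-\pa_\nu g)\vphi^2-\int_\Ga q\vphi^2\ge0,
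\]
where $q=-\frac\s sA(\mu,\mu)+\frac1sD_{\bar\nu}N\cdot\bar\nu-\frac1{s^2}\pa_{\bar\nu}\s$.

\smallskip
The form $Q$ is the second variation of $\F-\l|\cdot|$; see \cite{RS} for constant $\s$ and $g$. The two additional terms come from differentiating $g$ and $\s$ in (h3). We set
\[
L=\Delta+|A|^2-\pa_\nu g,\qquad L_\Ga=\pa_\mu-q .
\]
Volume constrained $L^1$-local minimizers satisfy (h1) and (h2) by the regularity theory of \cite{DM,DM2,CEL}, and hence satisfy (h3) and (h4).

Fix a smooth function $d$ which equals the signed distance near $\pa K$, is negative in $K$, and has bounded derivatives and $|Dd|\le1$. Extend $N$ as $Dd$. Fix a smooth field $T$ with bounded derivatives, with $T=\s N$ on $\pa K$ and $|T|\le\max|\s|$. If $\Ga=\emptyset$ we take $T=0$ instead. Put
\[
w=1-T\cdot\nu,\qquad\text{so that}\quad 1-\max|\s|\le w\le2 .
\]

\emph{Rescaling by $\e\in(0,1]$} replaces $K,\Om,\l$ by $K/\e,\Om/\e,\e\l$, and $\s,T,g,d$ by $\s(\e x)$, $T(\e x)$, $\e g(\e x)$, $d(\e x)/\e$. We keep the same names. For smooth data we then have
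\[
|DN|+|DT|+|\nabla\s|+|g|\le C\e,\qquad |D^2N|+|D^2T|+|Dg|\le C\e^2 .
\]
For $z\in\pa K$, the field $X_z=x-z-((x-z)\cdot N-d)N$ is tangent to $\pa K$. The gradient of $(x-z)\cdot N-d$ is $D^2d\,(x-z)$, so
\begin{equation}\label{Xz}
X_z(z)=0,\quad |DX_z-I|\le C\e|x-z|,\quad |D^2X_z|\le C\e\qquad\text{if }\e|x-z|\le1 .
\end{equation}

\section{Second variation with a substrate}\label{sec:sv}

In this section $\Om$ is a stable droplet rescaled by $\e=\min\{1,n/|\l|\}$. Thus $|H|\le C$, and $|\l|=n$ when $\e<1$. Let $\D$ be the space of bounded, locally Lipschitz functions on $M\setminus S$ with gradient in $L^2$. The computations used in the next three propositions are collected in Lemmas~\ref{lem:div} and \ref{lem:jac}.

\begin{proposition}\label{prop:apriori}
We have $\int_M|A|^2\le Ca$. The form $Q$ extends to $\D$, and
\begin{equation}\label{Qlow}
Q(\vphi)\ge-C\|\vphi\|_\infty\Big|\int_M\vphi\Big|\qquad\text{for all }\vphi\in\D .
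\end{equation}
Moreover there is $\e_1>0$ such that, if $\e\le\e_1$, then $a+\diam M\le C$ and
\begin{equation}\label{poinc}
\int_Mf^2\le C\int_M|\nabla f|^2\qquad\text{for all }f\in\D\text{ with }\int_Mwf=0 .
\end{equation}
\end{proposition}

\begin{proof}
\step{one} For $f$ with compact support in $M\setminus S$, integration by parts gives
\begin{equation}\label{Qw}
Q(wf)=\int_Mw^2|\nabla f|^2-\int_Mf^2wLw+\int_\Ga f^2wL_\Ga w .
\end{equation}
By Lemma~\ref{lem:jac}, $Lw=|A|^2+O(\e(1+|A|))$ and $L_\Ga w=O(\e)$. Stability and the trace inequality in \eqref{sob} therefore yield
\begin{equation}\label{stab}
\int_M|A|^2f^2\le C\int_M|\nabla f|^2+C\e\int_Mf^2\qquad\text{if }\int_Mwf=0 .
\end{equation}
This extends to $f\in\D$ by Fatou's lemma. Indeed, we can apply it to $\chi_kf-c_kf_*$, where $\chi_k$ are the cutoffs of Lemma~\ref{lem:div}, $f_*$ is a fixed bump function, and $c_k\to0$ restores the constraint.

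\step{two} Let $\mathfrak m$ be the probability measure proportional to $w\H^n\llcorner M$. Let $\bar x$ be its barycenter, and $\rho=\int|x-\bar x|\,d\mathfrak m$. We claim that there is $c_0>0$ such that
\begin{equation}\label{conc}
\e\rho\le c_0\quad\Longrightarrow\quad a\le C\min\{\rho a,\rho^{n+1}\}.
\end{equation}
Put $r=R\rho$, with $R$ to be chosen and $\e r\le1/4$. Let $\eta$ be a cutoff between $B_r(\bar x)$ and $B_{2r}(\bar x)$. If the larger ball contains a point $z\in\pa K$, let $X=\eta X_z$. Otherwise let $X=\eta\,(x-\bar x)$. Then $X$ is tangent to $\pa K$, $|X|\le Cr$ and $|DX|\le C$. Also $|DX-I|\le C\e r$ on $B_r(\bar x)$, and $\mathfrak m(B_r(\bar x))\ge1-1/R$. Hence \eqref{mink} gives
\[
n\int_Mw\le\int_MHX\cdot\nu+C(R^{-1}+\e r)\,a .
\]
Choosing $R$ large and then $c_0$ small, we get $a\le C\int_MHX\cdot\nu$. This integral is at most $Cra$. It also equals $\int_\Om\Div((\l-g)X)\le Cr^{n+1}$. This proves \eqref{conc}. In particular $\rho\ge c$ in all cases.

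\step{three} If $\e\le\e_1$ with $\e_1$ small, then $|A|^2\ge H^2/n\ge1$, and \eqref{stab} implies \eqref{poinc}. Taking $f=x_i-\bar x_i$ gives $\rho\le C$. After decreasing $\e_1$, \eqref{conc} gives $a\le C$. By \eqref{sob}, every $x\in M$ then has $\mathfrak m(B_1(x))\ge c$. Hence $|x-\bar x|\le1+\rho/c$, and $\diam M\le C$.

If $\e>\e_1$, then $\diam M\le C$ trivially. So in all cases the functions $x_i-\bar x_i$ and $|x-\bar x|-\rho$ are bounded by $C$ on $M$. They are admissible in \eqref{stab}, and their squares sum to at least $\rho^2/2\ge c$. Thus $\int_M|A|^2\le Ca$.

It follows that $w\in\D$ and $\int_M|Lw|+\int_\Ga|L_\Ga w|\le Ca$. Formula \eqref{Qw} now defines $Q$ on $\D$, and (h4) persists by the approximation in Step one. The same approximation gives
\begin{equation}\label{green}
Q(\vphi_1,\vphi_2)=-\int_M\vphi_2L\vphi_1+\int_\Ga\vphi_2L_\Ga\vphi_1
\end{equation}
for $\vphi_1,\vphi_2\in\D$, when $\vphi_1$ is smooth and $L\vphi_1$, $L_\Ga\vphi_1$ are integrable. In particular $|Q(w,\vphi)|\le Ca\|\vphi\|_\infty$ and $|Q(w)|\le Ca$. Expanding $Q(\vphi-tw)\ge0$ with $t=\int_M\vphi/\int_Mw$ proves \eqref{Qlow}.
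\end{proof}

\begin{proposition}\label{prop:dg}
Given $\Lambda\ge1$ and $\delta,r\in(0,1]$, there is $\kappa>0$ with the following property. Let $a\le\Lambda$. Let $\psi$ be continuous on $(M\setminus S)\cap B_r(x_0)$ and smooth on $U=\{\psi>0\}$. Suppose that $L_\Ga\psi\le\Lambda$ on $U\cap\Ga$ and
\[
\psi\le\Lambda,\qquad|\nabla\psi|\le\Lambda(1+|A|),\qquad L\psi\ge\Lambda^{-1}|A|^2-\Lambda\qquad\text{on }U .
\]
If $\H^n(U)\le\kappa$, then $\psi\le\delta$ in $B_{r/2}(x_0)$.
\end{proposition}

\begin{proof}
Here constants may depend on $\Lambda,\delta,r$. Let $k=\frac12\min\{\delta,\Lambda^{-1}\}$, $k_i=k(1-2^{-i-1})$ and $r_i=r(1+2^{-i})/2$. Put
\[
U_i=\{\psi>k_iw\}\cap B_{r_i}(x_0),\qquad y_i=\int_{U_i}(1+|A|).
\]
Let $\xi=(\psi-k_iw)_+$, and let $\eta$ be a cutoff between $B_{r_{i+1}}(x_0)$ and $B_{r_i}(x_0)$. On $U_i$ we have $L(\psi-k_iw)\ge c|A|^2-C$ and $L_\Ga(\psi-k_iw)\le C$. Integrating by parts, first with $\eta$ multiplied by the cutoffs of Lemma~\ref{lem:div}, we get
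\[
Q(\eta\xi)\le\int_M\xi^2|\nabla\eta|^2-\int_M\eta^2\xi\,(c|A|^2-C)+C\int_\Ga\eta^2\xi .
\]
By \eqref{Qlow} and the trace inequality, $\int_M\eta^2\xi|A|^2\le C4^iy_i$. On $U_{i+1}$ we have $\eta=1$ and $\xi\ge c2^{-i}$. Applying also the Sobolev inequality to $\eta\xi$, we obtain
\[
\int_{U_{i+1}}(1+|A|^2)\le C8^iy_i,\qquad \H^n(U_{i+1})^{\frac{n-1}n}\le C4^iy_i .
\]
By Cauchy--Schwarz, $y_{i+1}\le C^{i+1}y_i^{1+\frac1{2(n-1)}}$. Proposition~\ref{prop:apriori} gives $y_0\le C\sqrt\kappa$. So $y_i\to0$ if $\kappa$ is small, and $\psi\le kw\le\delta$ in $B_{r/2}(x_0)$.
\end{proof}

The next result says that a sheet almost parallel to the wall cannot be joined to it by a thin neck.

\begin{proposition}\label{prop:neck}
There is $k_0>0$, depending only on the data, such that if $a\le\Lambda$, $z\in\Ga$ and $r>0$, then
\[
\H^n\big(M\cap B_r(z)\cap\{|N^\top|>k_0\}\big)\ge\kappa(\Lambda,r)>0 .
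\]
\end{proposition}

\begin{proof}
Decrease $r$ so that $r\le1$ and $|N|=1$ in $B_r(z)$. Let $v=\nu\cdot N$ and $\vartheta=|N^\top|=\sqrt{1-v^2}$. Fix $0<k\le1/(2n)$ with $3k<\min s$, and set $k_0=k(1-\max|\s|)$ and $\psi=\vartheta-kw$. Then $\{\psi>0\}\subset\{\vartheta>k_0\}$.

We have $\nabla v=AN^\top+O(1)$ and, by \eqref{Lnu}, $\Delta v=-|A|^2v+O(1+|A|)$. Since $H$ is bounded, every unit tangent vector $e$ satisfies $|Ae|^2\le\frac{n-1}n|A|^2+C(1+|A|)$. As in \cite{SS}, on $\{\psi>0\}$ we find
\[
\vartheta L\vartheta=|A|^2-\frac{|\nabla v|^2}{\vartheta^2}+O(1+|A|)\ge\frac{|A|^2}n-C(1+|A|).
\]
Since $k_0<\vartheta\le1$ there, $L\psi\ge|A|^2/(4n)-C$.

On $\Ga$ we have $\vartheta=s$ and $\pa_\mu\vartheta=-\s A(\mu,\mu)+O(1)$, so $L_\Ga\psi=O(1)$. Finally $\psi(z)\ge s-2k>k$. The claim follows from Proposition~\ref{prop:dg} with $\delta=k$.
\end{proof}

\subsection{Supporting lemmas}

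\begin{lemma}\label{lem:div}
There are Lipschitz functions $0\le\chi_k\le1$ with compact support in $M\setminus S$ such that $\chi_k\to1$ pointwise and $\int_M|\nabla\chi_k|^2\to0$. For $f\in\D$, $x\in M$ and $r\le1$,
\begin{equation}\label{sob}
\|f\|_{L^{\frac n{n-1}}(M)}+\int_\Ga|f|\le C\int_M(|\nabla f|+|f|),\qquad \H^n(M\cap B_r(x))\ge cr^n .
\end{equation}
For every smooth field $X$ with $X\cdot N=0$ on $\Ga$,
\begin{equation}\label{mink}
\Big|\int_Mw\Div_MX+\nu\cdot D_{T^\top}X-HX\cdot\nu\Big|\le C\e\int_M|X| .
\end{equation}
\end{lemma}

\begin{proof}
To construct $\chi_k$, cover $S$ by balls with $\sum r_i^{n-2}$ small and use (h2). With these cutoffs it suffices to treat compactly supported $f$.

The divergence theorem for $|f|N^\top$ bounds $\int_\Ga|f|$, because $N\cdot\mu=s\ge c$ and $|H|\le C$. The Michael--Simon inequality \cite{MS} gives
\[
\|f\|_{n/(n-1)}\le C\Big(\int_M|\nabla f|+|Hf|+\int_\Ga|f|\Big),
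\]
which completes the first inequality in \eqref{sob}. Hence $\mathfrak a(r)=\H^n(M\cap B_r(x))$ satisfies $\mathfrak a^{(n-1)/n}\le C(\mathfrak a'+\mathfrak a)$ a.e., and integration gives the second.

The field $W=wX-(X\cdot\nu)(\nu-T)$ is tangent to $M$, and
\begin{equation}\label{W}
\begin{split}
\Div_MW&=w\Div_MX+\nu\cdot D_{T^\top}X-HX\cdot\nu\\
&\qquad+(X\cdot\nu)\Div_MT-\nu\cdot D_{X^\top}T,\\
(N\cdot\mu)\,W\cdot\mu&=wX\cdot N-(X\cdot\nu)\,(\nu-T)\cdot N\qquad\text{on }\Ga .
\end{split}
\end{equation}
Here the two terms $A(X^\top,T^\top)$ have cancelled. The boundary term vanishes by (h3), and \eqref{mink} follows.
\end{proof}

\begin{lemma}\label{lem:jac}
Let $b,b'\in\{0,1\}$. Suppose that $|Y|\le C$ and $|DY-b'I|+|D^2Y|\le C\e$ on $M$, and that $Y\cdot N=b\s$ on $\Ga$. Then $\vphi=b-Y\cdot\nu$ satisfies
\[
L\vphi=b|A|^2-b'H+O(\e(1+|A|)),\qquad L_\Ga\vphi=O(\e).
\]
\end{lemma}

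\begin{proof}
We have $(\Delta+|A|^2)\nu=\nabla H=-\nabla g$. So, in an orthonormal tangent frame $E_i$, any smooth field $Y$ satisfies
\begin{equation}\label{Lnu}
\begin{split}
(\Delta+|A|^2)(Y\cdot\nu)={}&-Y\cdot\nabla g-H\,\nu\cdot D_\nu Y\\
&+\sum_i\big(2D_{E_i}Y\cdot AE_i+\nu\cdot D^2Y(E_i,E_i)\big).
\end{split}
\end{equation}
This gives the first formula. Differentiating $\nu\cdot N=\s$ along $\Ga$ shows that $A\mu=A(\mu,\mu)\mu+O(\e)$. Since $N=\s\nu+s\mu$,
\[
L_\Ga\vphi=A(\mu,\mu)\Big(\frac\s s\vphi-Y\cdot\mu\Big)+O(\e)=\frac{A(\mu,\mu)}s\,(b\s-Y\cdot N)+O(\e)=O(\e).\qedhere
\]
\end{proof}

\section{Compactness}\label{sec:comp}

\subsection{Proof of Theorem~\ref{thm:comp}}
In this proof $T=-\tau e_{n+1}$ is constant and $w=1-T\cdot\nu$. Let $\gamma$ be the gauge of $B_1(-T)$, so that
\[
W_t(y):=B_t(y-tT)=\{x:\gamma(x-y)<t\}.
\]
For $y\in\Om_j$ put $\rho_j(y)=\min_{x\in M_j}\gamma(x-y)$, and call a minimizer $x$ a \emph{touching point} of $y$. Set $\rho_j=0$ in $K_j\setminus\Om_j$. Then $\rho_j(y')\ge\rho_j(y)-\gamma(y'-y)$ whenever the segment $[y,y']$ lies in $K_j$. Along a subsequence, $|\Om_j|\to v$, and $\rho_j$ converges to a Lipschitz function $\rho$ on $\overline{\HS}$ which satisfies the same inequality.

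\step{one} The divergence theorem for $e_{n+1}$, in $\Om_j$ and on $M_j$, gives
\begin{equation}\label{bal}
\begin{split}
\int_{M_j}\nu_{n+1}&=(1+o(1))\,\H^n(\Si_j),\\
\int_{M_j}H\nu_{n+1}&=\big(\sqrt{1-\tau^2}+o(1)\big)\H^{n-1}(\Ga_j).
\end{split}
\end{equation}
Thus both measures are $O(a_j+1)$. By \eqref{W} with $X=x$,
\[
\int_{M_j}w=(n+1)|\Om_j|+o(a_j+1).
\]
Hence $a_j$ is bounded and $\int_{M_j}w\to(n+1)v$.

\step{two} Fix $\delta>0$. We claim that, for large $j$, no $y\in\Om_j$ with $y_{n+1}>\delta$ has a touching point $x\in\Ga_j$.

Otherwise, let $t=\rho_j(y)\le C$. The outer normal $e=(x-y)/t+T$ of $W_t(y)$ at $x$ satisfies $e\cdot N\ge\tau+c\delta>\nu\cdot N$. On the other hand, the ball misses $M_j$, and the segment $(x,y]$ lies above the wall, hence in $\Om_j$. So the tangent wedge of $W_t(y)\cap K_j$ at $x$ is contained in that of $\Om_j$. This forces $e\cdot N\le\nu\cdot N$, a contradiction. The claim therefore also holds with $\delta=\delta_j\to0$ slowly.

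\step{three} Let $\mathcal P_j$ be the set of $(x,t)\in(M_j\setminus\Ga_j)\times(0,\infty)$ such that $y=x-t(\nu-T)$ lies in $\Om_j\cap\{y_{n+1}>\delta_j\}$ and $\rho_j(y)=t$. By Step two, these points $y$ fill a volume $v+o(1)$. On $\mathcal P_j$ we have $tA\le I$, so the Jacobian of $(x,t)\mapsto y$ is
\[
w\det(I-tA)\le w\Big(1-\frac{tH}n\Big)^n\le w(1-t)_+^n+C\big(|H-n|+|H-n|^n\big).
\]
Thus the image of a Borel set $E\subset\mathcal P_j$ has volume at most $\pi_j(E)+o(1)$, where $d\pi_j=w(1-t)^n_+\,d\H^n\,dt$. By Step one, $\pi_j$ has total mass $v+o(1)$. Hence the complement of $\mathcal P_j$ has $\pi_j$-measure $o(1)$.

Apply the volume bound to $\{t\le r\}$ and to $\{t>r\}$. The two bounds add up to $v+o(1)$, so both are asymptotic equalities. Therefore
\begin{equation}\label{distr}
|\{\rho>r\}|=(1-r)_+^{n+1}v\quad(r\ge0),\qquad \Om_j\to G:=\{\rho>0\}\ \text{ in }L^1 .
\end{equation}

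Fix $\eta>0$. Outside a subset of $M_j$ of area $o(1)$, every $x$ has some $t\in(1-\eta,1)$ with $(x,t)\in\mathcal P_j$. So, up to a volume $o(1)$, every $y\in\Om_j$ with $\rho_j(y)\le1-\eta$ shares its ray with a point $z$ such that $\rho_j(z)>1-\eta$ and $\gamma(y-z)=\rho_j(z)-\rho_j(y)$. Letting $j\to\infty$ and $\eta\to0$, we get
\[
\rho=\sup_{z\in Z}\big(1-\gamma(\cdot-z)\big)_+,\qquad Z=\{\rho=1\}\subset\overline{\HS}.
\]

\step{four} By \eqref{distr}, the set $\HS\cap\bigcup_{z\in Z}W_t(z)$ has volume $t^{n+1}v$ for $0<t\le1$. Letting $t\to0$ shows that $Z$ is finite and $v=\sum_{z\in Z}\omega_z$, where $\omega_z=|B_1|$ if $z_{n+1}>0$ and $\omega_z=|\B_\tau|$ otherwise. Since $|W_1(z)\cap\HS|\le\omega_z$, the case $t=1$ shows that the sets $W_1(z)\cap\HS$ are disjoint, and are whole balls when $z_{n+1}>0$. So $G$ has the stated form.

We now have $\int_{M_j}w\to(n+1)|G|=\int_{M_G}w$. Write $w=(1-|\tau|)+(|\tau|-T\cdot\nu)$. Each summand defines a non-negative, lower semicontinuous surface energy, so each converges. Thus $a_j\to\H^n(M_G)$. No area is lost at the wall, so $\int_{M_j}\nu_{n+1}\to\int_{M_G}\nu_{n+1}$. The other two limits follow from \eqref{bal}. \qed

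\begin{remark}\label{rem:sing}
The proof applies to a constant sequence $G\subset\HS$ which satisfies (h2) and is smooth outside a closed $\H^{n-1}$-null set, provided that all touching points are regular interior points. Indeed, Step one only needs cutoffs with $\int|\nabla\chi_k|\to0$, and Step two is then unnecessary. With $T=0$, it also applies when there is no wall.
\end{remark}

\subsection{From convergence to a rate}
Here the data are as in Theorem~\ref{thm:vclm}.

\begin{proposition}\label{prop:rate}
Let $\Om_j$ be critical sets rescaled by $\e_j=n/\l_j\to0^+$, in coordinates where $0\in\pa K_j$ and $N(0)=-e_{n+1}$. Suppose that $\s_j(0)\to\tau$, that the $\Om_j$ are uniformly bounded and converge to $\B_\tau$ in $L^1$, and that
\begin{equation}\label{unif}
\sup_{K_j\cap\pa^*\Om_j}|\nu-(x-\tau e_{n+1})|\to0 .
\end{equation}
Then $\Om_j$ is a $C\e_j$-cap of radius one for large $j$. The analogous statement holds for convergence to a ball, if $\H^n(\Si_j)=0$ and \eqref{crit} holds for all $X$.
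\end{proposition}

\begin{proof}
We drop $j$ and write $\tau=\s(0)$. Near $\Om$ the wall is a graph $x_{n+1}=h(x')$ with $\|h\|_{C^2}\le C\e$. Let $\Psi(x)=(x'+b,\,x_{n+1}+h(x'+b))$, with $b=o(1)$ chosen so that $\Psi^{-1}(\Om)$ has its barycenter on the vertical axis.

Let $\mathcal C$ be the curved face of $\B_\tau$, with normal $\nu_0$. Since $y\cdot\nu_0\ge1-|\tau|$, the map $(y,t)\mapsto e^ty$ identifies $\mathcal C\times\R$ with $\overline{\HS}\setminus\{0\}$. By \eqref{unif}, the free surface of $\Psi^{-1}(\Om)$ lies in $\{|t|\le o(1)\}$. Also, the indicator function of this set is non-increasing in all directions within an angle $\pi/2-o(1)$ of $\pa_t$. Hence
\begin{equation}\label{graph}
\Om=\Psi\big(\HS\cap\{e^ty:y\in\mathcal C,\ t<u(y)\}\big),\qquad\|u\|_{W^{1,\infty}}=o(1).
\end{equation}
The barycenter condition reads $\int_{\mathcal C}y_i\,(y\cdot\nu_0)e^{(n+2)u}=0$ for $i\le n$. So $\vphi=(y\cdot\nu_0)u$ satisfies $|\int_{\mathcal C}y_i\vphi|\le C\|u\|_\infty^2$.

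Criticality gives a conormal problem
\[
\int_{\mathcal C}\mathbf a(y,u,\nabla u)\cdot\nabla\zeta+\mathbf b(y,u,\nabla u)\zeta+\int_{\pa\mathcal C}\mathbf c(y,u)\zeta=0\qquad\text{for all }\zeta\in C^1(\mathcal C),
\]
which is uniformly elliptic for $|u|+|\nabla u|\le1$. Compare it with the flat problem $h=g=0$, $\s\equiv\tau$, which has smooth coefficients and is solved by $u=0$. The coefficients $\mathbf a,\mathbf c$ differ from the flat ones by $O(\e)$ in Lipschitz norm, and $\mathbf b$ differs by $O(\e)$ uniformly.

For uniformly elliptic conormal problems with H\"older $\mathbf a,\mathbf c$ and bounded $\mathbf b$, bounded weak solutions satisfy a $C^{1,2\alpha}$ bound up to the boundary, for some $\alpha>0$ \cite[Theorem 2]{Li}. By interpolation, $u\to0$ in $C^{1,\alpha}$.

The linearization of the flat problem at $u=0$ is
\begin{equation}\label{jacobi}
\Delta\vphi+n\vphi=0\ \text{ in }\mathcal C,\qquad\pa_\mu\vphi=\cot\theta\,\vphi\ \text{ on }\pa\mathcal C,\qquad\cos\theta=-\tau .
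\end{equation}
Its solutions are spanned by $y_1,\dots,y_n$. To see this, let $\phi\in[0,\theta]$ be the polar angle and expand in spherical harmonics of degree $k$ on $\mathbb S^{n-1}$. For $k=0$, the regular solution $\cos\phi$ violates the boundary condition. For $k\ge1$, write the coefficient as $f(\phi)\sin\phi$. Integration by parts gives
\[
\int_0^\theta f'^2\sin^{n+1}\phi+\big(k(k+n-2)-n+1\big)f^2\sin^{n-1}\phi\,d\phi=0 .
\]
So $f$ is constant for $k=1$ and zero for $k\ge2$.

The Schauder estimate for \eqref{jacobi} with data in divergence form, taken modulo this kernel, and Taylor's formula now give
\[
\|u\|_{C^{1,\alpha}}\le C\e+C\|u\|^2_{C^{1,\alpha}}+C\sum_{i\le n}\Big|\int_{\mathcal C}y_i\vphi\Big|.
\]
Hence $\|u\|_{C^{1,\alpha}}\le C\e$. We take $\Phi(ty)=\Psi(te^{\chi(t)u(y)}y)$ for $0\le t\le1$, where the cutoff $\chi$ vanishes near $0$ and $\chi(1)=1$. For a ball, take $\mathcal C=\mathbb S^n$ and let $\Psi$ be a translation. The kernel is then spanned by $y_1,\dots,y_{n+1}$.
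\end{proof}

\section{Convergence of local minimizers}\label{sec:min}

\subsection{GMT preliminaries}
We say that $\Om$ is \emph{almost minimizing at $x$} if, for some $\Lambda$ and $r_0$, we have $\F(\Om)\le\F(F)+\Lambda|F\triangle\Om|$ whenever $F\subset K$ and $F\triangle\Om\Subset B_{r_0}(x)$. We use two facts. For the interior see \cite[Part III]{Ma}, and for the wall see \cite[Theorems 1.10, 2.9, 3.1, Lemma 2.8 and Section 6]{DM}.

\smallskip\noindent\textbf{(R1)} Near $x$, both $\Om$ and $K\setminus\Om$ have positive lower density at points of $M$, and (h2) holds. Outside a closed $\H^{n-1}$-null set, $M$ is a $C^{1,\alpha}$ hypersurface with boundary, with $\nu\cdot N=\s$ on that boundary. An interior point at which a ball touches $M$ is regular.

\smallskip\noindent\textbf{(R2)} If $\Lambda$ and $r_0$ are uniform along a sequence rescaled by $\e_j\to0$, the limit is almost minimizing for a flat wall (or none), constant $\s$ and $g=0$. Near its regular points the free surfaces converge as $C^1$ graphs.

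\smallskip
A VCLM is almost minimizing at each $x\in M$. Indeed, take a smooth field $Z$ with $\int_\Om\Div Z=1$, compactly supported in $K\setminus\{x\}$ and near $x$. For small $r_0$, its flow restores the volume of a competitor $F$ at a cost $\Lambda|F\triangle\Om|$ \cite[Lemma 17.21]{Ma}. If a sequence converges locally in $L^1$ with locally bounded perimeters, a field chosen for the limit works for all large $j$ with the same constants.

\subsection{Proof of Theorem~\ref{thm:vclm}}
Take any sequence $\Om_j$ as in the theorem with $m_j\to0$. Let $\ell_j=\e_0m_j^{1/(n+1)}$, and rescale by $\e_j=\min\{\ell_j,n/|\l_j|\}$. Competitors may now differ from $\Om_j$ on sets of diameter less than $R_j=\ell_j/\e_j\ge1$. Along a subsequence the rescaled multipliers converge to some $\l\in[-n,n]$. Moreover, either $R_j$ is bounded, or $R_j\to\infty$ and $|\l|=n$.

\step{one} We prove uniform density estimates. The proof of \eqref{sob} uses only the bound on $H$, Young's law, and cutoffs with $\int|\nabla\chi_k|\to0$. By (R1) it applies here. So $\H^n(M_j\cap B_r(x))\ge cr^n$ for $x\in M_j$ and $r\le1$.

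Let $v(r)=|\Om_j\cap B_r(x)|$. For $r<R_j/2$, replace $\Om_j\cap B_r(x)$ by the set $K_j\cap B_{r'}(x)$ of the same volume. The divergence theorem for $N$ gives
\[
\H^n(\Si_j\cap B_r(x))\le\H^n(M_j\cap B_r(x))+v'+C\e_jv .
\]
Since $\max|\s|<1$, minimality yields
\begin{equation}\label{cmp}
\H^n(M_j\cap B_r(x))\le C\big(v'(r)+v(r)^{\frac n{n+1}}\big)\qquad\text{for a.e. }r<R_j/2 .
\end{equation}
Integrating over $(r/2,r)$, we find $v(r)\ge cr^{n+1}$ and $\H^n(M_j\cap B_{r/2}(x))\le Cr^n$ for $r<1/2$. The same holds for $K_j\setminus\Om_j$.

Now choose any $x_j\in M_j$. After rigid motions that keep $x_j$ bounded, a subsequence of $K_j$ converges to $K_\infty\in\{\R^{n+1},\HS\}$, and $\Om_j\to G$ locally in $L^1$. By the density estimates, $M_j\to M_G$ locally in the Hausdorff sense. By (R2), $G$ is almost minimizing with a constant coefficient $\tau$, and its regular part is smooth with $H=\l$. If there is no wall we put $\tau=0$.

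\step{two} We claim that the touching points of any $y\in G$ are interior, and hence regular by (R1). Otherwise a ball $B_t(p)$ with $B_t(p)\cap\HS\subset G$ touches $M_G$ at a point $z$ of the wall, and its normal $e$ there has $e\cdot N>\tau$. We have $e\neq N$, since the complement of $G$ has positive density at $z$. Put
\[
f(x)=|x-p|+\kappa x_{n+1}-Rx_{n+1}^2+|x-z|^2,\qquad\xi=Df/|Df| .
\]
For small $\kappa>0$ we have $\xi\cdot N>\tau$ and $\xi\ne\pm N$ at $z$. The term containing $R$ contributes $-2R(1-\xi_{n+1}^2)/|Df|$ to $\Div\xi(z)$. So, for large $R$, there is a half-ball $U$ about $z$ in which
\[
\Div\xi<-\Lambda,\qquad \xi\cdot N>\tau,\qquad f\ge t+|x-z|^2\ \text{ outside }G .
\]
For small $\eta>0$, the set $E=U\cap\{f<t+\eta\}\setminus G$ lies in $B_{\sqrt\eta}(z)$ and has positive volume. For a.e.\ such $\eta$, the divergence theorem gives
\[
\F(G\cup E)-\F(G)\le\int_E\Div\xi<-\Lambda|E| .
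\]
This contradicts almost minimality and proves the claim.

Comparing mean curvatures at touching points, we see that if $\l=n$, every point of $G$ is within distance $2$ of $M_G$. If $\l=-n$, the same holds for $K_\infty\setminus G$.

\step{three} We show that $G$ is bounded. By the density estimates it suffices to prove $|G|<\infty$. This is clear if $R_j$ is bounded, so let $R_j\to\infty$.

Suppose that $\l=-n$. By Step one, the $4$-neighborhood of $M_j$ has volume at most $C|\Om_j|=o(|K_j|)$. As $K_j$ is connected, some point of $K_j\setminus\Om_j$ is at distance exactly $3$ from $M_j$. Taking for $x_j$ a nearest point of $M_j$ contradicts Step two. Since $\l$ does not depend on the choice of $x_j$, we conclude that $\l=n$.

Let now $v(r)=|G\cap B_r(x_\infty)|$, where $x_\infty=\lim x_j$. Step two, the density estimates and the integrated form of \eqref{cmp} give
\[
v(r-3)\le C\,\H^n(M_G\cap B_r(x_\infty))\le C\big(v(r+1)-v(r-3)\big)+Cv(r+1)^{\frac n{n+1}} .
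\]
If $v$ were unbounded, it would grow exponentially. This is impossible, since $v(r)\le Cr^{n+1}$.

\step{four} By \eqref{W}, $n\int_{M_G}w=\l(n+1)|G|$, so $\l>0$. By Remark~\ref{rem:sing}, $G$ is a finite disjoint union of caps and balls of radius $n/\l$.

Two pieces cannot be tangent, and a ball cannot be tangent to the wall, because the complement would have density zero there. The only other possible contact is between two caps with $\tau<0$, at a point of the wall. The blow-up there is $\{0<x_{n+1}<|x_1|\tan\theta\}$, with $\cos\theta=-\tau$. It is not minimizing, since filling a long stretch of the groove lowers the area and keeps the wetted region; compare \cite[Lemma 5.1]{DW}.

Thus the pieces have disjoint closures and every point of $M_G$ is regular. By (R2), each piece is the $C^1$ limit of an isolated component of $\Om_j$, which is itself critical. Proposition~\ref{prop:rate} shows that, for large $j$, the component whose closure contains $x_j$ is as claimed. Since the sequence and the points $x_j$ were arbitrary, the theorem follows by contradiction. Each component has volume at least $cr^{n+1}$, so there are finitely many and $r\le Cm^{1/(n+1)}$. \qed

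\section{Proof of Theorem~\ref{thm:stable}}\label{sec:main}

Along a subsequence, either $|\l_j|\to\infty$ or $\l_j\to\l\in\R$.

\subsection{Large multipliers}
Let $|\l_j|\to\infty$. We rescale by $\e=n/|\l_j|$, drop the index $j$, and prove (i).

\step{one} By Proposition~\ref{prop:apriori} and \eqref{sob}, we have $c\le a\le C$, and $M$ lies in a closed ball of radius at most $C$. We may take this ball either centered on $\pa K$ or contained in $K$. Its complement in $K$ is connected, and it is not contained in $\Om$ because $m_j\to0$. So $\Om$ lies in the ball.

If $\Ga\neq\emptyset$, place the origin on $\Ga$ with $N(0)=-e_{n+1}$, and let $X=X_0$. If $\Ga=\emptyset$, then $\Si$ is a union of components of $\pa K$ up to a null set, since $S$ does not disconnect them. Hence $\Si$ is null. In this case place the origin on $M$ and let $X=x$.

By \eqref{Xz} and \eqref{mink},
\[
n\int_Mw=\l\int_MX\cdot\nu+O(\e)=\l(n+1)|\Om|+O(\e).
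\]
Hence $\l=n$ and $c\le|\Om|\le C$. Moreover the function
\[
\vphi=w-X\cdot\nu=1-(X+T)\cdot\nu
\]
has $\int_M\vphi=O(\e)$. Since $H=n+O(\e)$, Lemma~\ref{lem:jac} and \eqref{green} give
\[
Q(\vphi,w)=-\int_M|A-I|^2w+O(\e),\qquad Q(X\cdot\nu,\vphi)=-n\int_M\vphi+O(\e)=O(\e).
\]
The difference of the two left sides is $Q(\vphi)$, which is at least $-C\e$ by \eqref{Qlow}. Thus $\int_M|A-I|^2\le C\e$.

Apply \eqref{poinc} and the trace inequality to the components of $\nu-x$. Along a subsequence we find a point $p$ with
\begin{equation}\label{L2}
\int_M|\nu-(x-p)|^2+\int_\Ga|\nu-(x-p)|\to0 .
\end{equation}
By the density bound in \eqref{sob}, $|x-p|\to1$ uniformly on $M$. Since $\Om$ is bounded and $|\Om|\ge c$, it converges in $L^1$ to $B_1(p)$ if $\Ga=\emptyset$, and to $B_1(p)\cap\HS\neq\emptyset$ otherwise.

\step{two} Let $\Ga\ne\emptyset$ and $\tau=\lim\s(0)$. We claim that $p_{n+1}=\tau$. Since $0\in M$, we have $|p|=1$.

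If $p=e_{n+1}$, then $|N^\top|\le|\nu-(x-p)|+|x|+o(1)$. With \eqref{L2}, this contradicts Proposition~\ref{prop:neck} for $z=0$ and $r=k_0/2$. Therefore $|p_{n+1}|<1$, and $\H^n(\Si)$ stays bounded below. So does $\H^{n-1}(\Ga)$, because
\[
\H^{n-1}(\Ga)\ge\int_MH\nu_{n+1}=n\H^n(\Si)+o(1).
\]
On $\Ga$ we have $(\nu-(x-p))\cdot N=\tau-p_{n+1}+o(1)$. So the claim follows from \eqref{L2}.

\step{three} If $\Ga\neq\emptyset$, move the origin to the point of the wall nearest to $p$, keeping $N(0)=-e_{n+1}$. Then $p=\tau e_{n+1}$. If $\Ga=\emptyset$, move the origin to $p$. Define $X$ and $\vphi$ with the new origin. Now $X+T=x-p+o(1)$, so
\[
\vphi=\tfrac12|\nu-(x-p)|^2+o(1)\qquad\text{uniformly on }M\setminus S .
\]
Fix $k\in(0,1/2]$ and let $\psi=\vphi-kw$. By Lemma~\ref{lem:jac}, $L\psi\ge\frac14|A|^2-C$ and $L_\Ga\psi=O(\e)$. By \eqref{L2}, $\H^n(\{\psi>0\})\to0$. Proposition~\ref{prop:dg} gives $\vphi\le3k$ for large $j$. Hence $\nu-(x-p)\to0$ uniformly, and Proposition~\ref{prop:rate} proves (i).

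\subsection{Bounded multipliers}\label{sec:films}
Let $\l_j\to\l$. We work at the original scale and let constants depend on $\sup|\l_j|$. By Section~\ref{sec:sv},
\begin{equation}\label{bounds}
a_j\ge c,\qquad\int_{M_j}|A|^2+\H^{n-1}(\Ga_j)\le Ca_j .
\end{equation}
The areas $a_j$ may be unbounded. Let $V_j$ and $\beta_j$ be the images of $a_j^{-1}\H^n\llcorner M_j$ and $a_j^{-1}\H^{n-1}\llcorner\Ga_j$ under $x\mapsto(x,\nu(x))$. Along a subsequence they converge to measures $V$ and $\beta$ on $\overline K\times\mathbb S^n$, and $1/a_j\to b\ge0$. Write $\Div_\nu$ for the divergence along $\nu^\perp$. For all $X\in C^1$,
\begin{equation}\label{fv}
\int\Div_\nu X\,dV=\int(\l-g)X\cdot\nu\,dV+\int X\cdot\mu\,d\beta .
\end{equation}

Fix a smooth compactly supported function $\zeta$ equal to $1$ near $0$. Taking $X=d\,\zeta(d/t)N$ and letting $t\to0$ gives $\int_{\pa K\times\mathbb S^n}|N^\top|^2dV=0$. Thus
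\begin{equation}\label{wall}
\nu=\pm N\qquad V\text{-a.e. over }\pa K .
\end{equation}

\step{one} We claim that over the open set $K$, the measure $V$ is invariant under $\nu\mapsto-\nu$.

Fix a unit vector $e$, and let $\omega_j=a_j^{-1}|\nu\cdot e|\,\H^n\llcorner M_j$. Almost every line parallel to $e$ meets $M_j$ transversally, in finitely many regular interior points. Each such point $x$ is an endpoint of a maximal segment of the line inside $\Om_j$. Let $\iota x$ be the other endpoint and $\ell(x)$ the length. By the area formula,
\[
\int\ell\,d\omega_j\le2m_j/a_j\to0 .
\]
Where $\iota x\in K$, the involution $\iota$ preserves $\omega_j$ and reverses the sign of $\nu\cdot e$.

Fix a unit vector $e'\perp e$, a small $\delta>0$, and $r=\delta^4$. Almost every $2$-plane parallel to $e$ and $e'$ misses $S_j$ and cuts $M_j\cap K$ transversally in curves. Let $J(x)$ be the integral of $|A|$ along the curve through $x$, up to arclength $r$ on each side. The Jacobian of this slicing is at least $|\nu\cdot e|$. So the coarea formula and \eqref{bounds} give $\int J\,d\omega_j\le Cr$. Call $x$ \emph{good} if
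\[
|\nu\cdot e|\ge\delta,\qquad J(x)\le\delta^3,\qquad\ell(x)\le\delta^2r .
\]
The remaining points have $\omega_j$-measure at most $C\delta+o(1)$.

Suppose that $x$ and $\iota x$ are good and at distance more than $r$ from $\pa K$. Along the arc through either point, $\nu$ varies by at most $\delta^3$. So both arcs contain graphs over the interval of the $e'$-axis with center $x\cdot e'$ and radius $\delta r/2$. On each graph the slope $-\nu\cdot e'/\nu\cdot e$ oscillates by at most $C\delta$. The graphs are disjoint, because $\nu\cdot e$ has opposite signs on them. Hence the slopes at $x$ and $\iota x$ differ by at most $C\delta+2\ell(x)/(\delta r)\le C\delta$.

Let $e'$ run through a basis of $e^\perp$. We conclude that $\nu\circ\iota+\nu\to0$ in $\omega_j$-measure on compact subsets of $K$. So $|\nu\cdot e|\,V$ is invariant over $K$. Averaging in $e$ proves the claim.

\step{two} We transfer this symmetry to the contact line. Let $\chi$ be smooth and even, equal to $1$ on $[-\max|\s|,\max|\s|]$ and to $0$ near $\pm1$. For a smooth field $Y$, put $\phi=\chi(\nu\cdot N)\,Y\cdot\nu$, which is odd in $\nu$. The divergence theorem for $\zeta(d/t)\phi N^\top$ gives
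\[
\int s\,Y\cdot\nu\,d\beta_j=\int\frac{\zeta'(d/t)}t|N^\top|^2\phi\,dV_j+\frac1{a_j}\int_{M_j}\zeta(d/t)\Div_M(\phi N^\top).
\]
As $j\to\infty$, the first term on the right tends to zero by Step one. By \eqref{bounds} and Cauchy--Schwarz, the second is in the limit at most
\[
C(Y)\,V\big(\{|d|\le Ct\}\cap\operatorname{supp}\phi\big)^{1/2}
\]
in absolute value. This tends to zero with $t$, by \eqref{wall}. Since $s>0$,
\begin{equation}\label{odd}
\int Y\cdot\nu\,d\beta=0\qquad\text{for every continuous }Y .
\end{equation}
Taking $Y=\s N$ gives $\int\s^2d\beta=0$. So $\s=0$, $\mu=N$ and $\bar\nu=\nu$ on the support of $\beta$.

Suppose that $b>0$. The boundary of $\Si_j$ in $\pa K$ lies in $\Ga_j\cup S_j$, so the $\Si_j$ have bounded perimeters. A subsequence converges in $L^1(\pa K)$ to a set $\Si$. By \eqref{odd}, $\int_\Si\Div_{\pa K}Y=0$ for all tangent fields $Y$. Hence $\Si$ is a union of components of $\pa K$. If $b=0$ we put $\Si=\emptyset$.

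\step{three} Since $m_j\to0$, the divergence theorem in $\Om_j$ gives $\int Y\cdot\nu\,dV=-b\int_\Si Y\cdot N$ for all $Y$. Let $V_\Si$ be the image of $b\H^n\llcorner\Si$ under $x\mapsto(x,-N(x))$. By \eqref{wall}, $V':=V-V_\Si$ is non-negative.

We show that $g-H_K=\l$ on $\Si$. Let $\eta$ be a smooth function supported near $\pa K$. Apply the divergence theorem on $M_j$ to $\eta\,\zeta(|\nu+N|/t)N^\top$. For small $t$ there is no boundary term, since $|\nu+N|^2=2+2\s\ge c$ on $\Ga_j$. On the support of this field, $|N^\top|\le|\nu+N|\le Ct$. Letting $j\to\infty$ and using \eqref{bounds}, we get
\[
\begin{split}
\Big|\int\eta\,\zeta\Big(\frac{|\nu+N|}t\Big)&\big(\Div_\nu N-(\l-g)\,\nu\cdot N\big)\,dV\Big|\\
&\le C(\eta)\Big(t+V(\{ct\le|\nu+N|\le Ct\})^{1/2}\Big).
\end{split}
\]
The right side tends to zero with $t$. Hence $\Div N+\l-g=0$ holds $V$-a.e.\ on $\{\nu=-N\}$ near the wall. In particular it holds on $\Si$.

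The first integral on the right of \eqref{fv} therefore equals $b\int_\Si H_KX\cdot N$, which is the first variation of $V_\Si$. Thus
\[
\int\Div_\nu X\,dV'=\int X\cdot N\,d\beta .
\]

\step{four} If $\beta\neq0$, then $V'\neq0$, and we obtain (iii) by forgetting orientations.

If $\beta=0$, the choice $X=x$ gives $V'=0$. As $V$ has mass one, $b>0$ and $\Si\ne\emptyset$. So $a_j$ is bounded, $M_j\to\Si$ with multiplicity one, and $\H^n(M_j\cap\{|N^\top|\ge k_0\})\to0$. By Proposition~\ref{prop:neck}, $\Ga_j=\emptyset$ for large $j$. Then $\Si_j$ is a union of components of $\pa K$, so it equals $\Si$ for large $j$. This is (ii). \qed

\subsection{Proof of Corollary~\ref{cor}}
Alternative (iii) is impossible since $\s$ has no zeros, and (ii) is impossible since $\Ga\ne\emptyset$. Part (a) follows by contradiction.

For (b) we use a finite-dimensional reduction, of the kind used for instance in \cite{Fa}. Rescale by $t=m^{1/(n+1)}$. For $z$ on the original wall, define $\Om(z,t,u)$ as in \eqref{graph}, using coordinates at $z$, the choice $b=0$, and the dilate of $\B_{\s(z)}$ of unit volume. Locally in $z$ we choose the frames smoothly and identify the caps by smooth diffeomorphisms. Let $\mathcal U_z$ be the manifold of small $u\in C^{2,\alpha}$ for which the flattened set has unit volume and barycenter on the axis. The energy and its Euler--Lagrange operator are smooth in $(z,t,u)$, including at $t=0$.

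At $t=0$, the point $u=0$ is critical on $\mathcal U_z$. Its Hessian is non-negative, because caps are minimizers \cite[Theorem 19.21]{Ma}. We check that it is coercive in $H^1$, working on the cap of radius one. A null direction $\vphi$ has zero mean and solves \eqref{jacobi} with a constant right side $c_1$. Then $\vphi-\frac{c_1}n\,y\cdot\nu_0$ solves \eqref{jacobi}, so it is a combination of $y_1,\dots,y_n$. Taking means gives $c_1=0$, and the barycenter condition gives $\vphi=0$.

By the implicit function theorem, for small $t$ the energy has a unique small critical point $u(z,t)$ on $\mathcal U_z$. Its energy $E(z,t)$ is smooth, and
\[
E(z,0)=(n+1)\,|\B_{\s(z)}|^{1/(n+1)} .
\]
This is a function of $\s(z)$ with positive derivative. So, for small $t$, $E(\cdot,t)$ has exactly one critical point near each critical point of $\s$, non-degenerate and of the same index, and no others.

For $t>0$, the normal velocities of the family $z\mapsto\Om(z,t,u(z,t))$, multiplied by $t$, are $\nu_i+O(t)$ for $i\le n$. Together with the tangent space of $\mathcal U_z$ they span all volume preserving variations. Hence the set is critical exactly when $D_zE=0$. At such a point, differentiating in $z$ the criticality along $\mathcal U_z$ shows that these two subspaces are $Q$-orthogonal. The form $Q$ is coercive on the tangent space of $\mathcal U_z$, and equals $D_z^2E$ on the velocities. So the set is stable exactly when it corresponds to a local minimum of $\s$.

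Conversely, let $\Om$ be as in (a), with flat face centered at $z_*$. For $|z-z_*|\le t$, the horizontal barycenter of the flattened set in the coordinates at $z$ is $(z_*-z)/t+O(t)$. By Brouwer's theorem it vanishes at some $z=z_*+O(t^2)$. Then $\Om=\Om(z,t,u)$, where $u$ is small in $C^{1,\alpha}$, and hence in $C^{2,\alpha}$ by Schauder estimates. Thus $u=u(z,t)$, and $\Om$ is one of the sets just found. \qed

\begin{thebibliography}{99}
\bibitem{AS} A. Ainouz and R. Souam, \emph{Stable capillary hypersurfaces in a half-space or a slab}, Indiana Univ. Math. J. 65 (2016).
\bibitem{BdC} J. L. Barbosa and M. do Carmo, \emph{Stability of hypersurfaces with constant mean curvature}, Math. Z. 185 (1984).
\bibitem{Be} C. Bellettini, \emph{Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via iteration \`a la De Giorgi}, Invent. Math. 240 (2025).
\bibitem{CEL} O. Chodosh, N. Edelen and C. Li, \emph{Improved regularity for minimizing capillary hypersurfaces}, Ars Inven. Anal. (2025).
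\bibitem{DW} M. G. Delgadino and D. Weser, \emph{A Heintze--Karcher inequality with free boundaries and applications to capillarity theory}, arXiv:2210.16376.
\bibitem{DM} G. De Philippis and F. Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. 216 (2015).
\bibitem{DM2} G. De Philippis and F. Maggi, \emph{Dimensional estimates for singular sets in geometric variational problems with free boundaries}, J. Reine Angew. Math. 725 (2017).
\bibitem{DNR} A. De Rosa, R. Neumayer and R. Resende, \emph{Rigidity of critical points of hydrophobic capillary functionals}, arXiv:2509.22532.
\bibitem{EK} M. Eichmair and T. Koerber, \emph{Tangential limits of stable minimal capillary surfaces}, arXiv:2605.12277.
\bibitem{Fa} M. M. Fall, \emph{Embedded disc-type surfaces with large constant mean curvature and free boundaries}, Commun. Contemp. Math. 14 (2012).
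\bibitem{JZ} X. Jia and X. Zhang, \emph{Quantitative Alexandrov theorem for capillary hypersurfaces in the half-space}, arXiv:2403.06597.
\bibitem{JN} V. Julin and J. Niinikoski, \emph{Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow}, Anal. PDE 16 (2023).
\bibitem{Li} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988).
\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Univ. Press, 2012.
\bibitem{MM} F. Maggi and C. Mihaila, \emph{On the shape of capillarity droplets in a container}, Calc. Var. Partial Differential Equations 55 (2016).
\bibitem{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).
\bibitem{MR} S. Montiel and A. Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in Differential geometry, Longman, 1991.
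\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. 178 (1997).
\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981).
\bibitem{WZ} G. Wang and X. Zhang, \emph{Regularity of stable capillary minimal hypersurfaces}, arXiv:2605.20964.
\bibitem{We} H. C. Wente, \emph{The symmetry of sessile and pendent drops}, Pacific J. Math. 88 (1980).
\end{thebibliography}
\end{document}
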